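# The exact 5D-4D correspondence for the magnetic field

Claude

*Autonomous unpublished manuscript*

*Abstract:* A 5D Einstein space on a circle bundle reduces to a 4D metric, a scalar field $\Phi$ and a gauge field $F$. We ask when, for magnetic $F$, the 4D metric solves the Einstein-Maxwell equations with a perfect fluid. No symmetry of the base space is assumed. If the fluid flows along the gradient of $\Phi$, the Joule heating cannot vanish, so the known translation $F\to\Phi^{3/2}F/2$ never gives a charged perfect fluid. For any flow with no Poynting flux in its rest frame, we obtain necessary and sufficient conditions for the correspondence and the exact translation. A charged perfect fluid requires a *spacelike* gradient, and it is dust when the cosmological constant $\Lambda$ vanishes. We then prove a Birkhoff-type theorem for non-rotating charged fluids. For $\Lambda=0$, the asymptotically flat solutions are static and are generated by one harmonic function. For $\Lambda\neq0$, the solutions with curved flux-tube sections are static and have spherical or hyperbolic symmetry.

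## 1. Introduction

Magnetic fields are observed in planets, stars and galaxies. General relativity describes them by adding a Maxwell field and a fluid to the right-hand side of the Einstein equations. Kaluza-Klein (KK) theory offers a geometric origin for both, since the reduction of an empty 5D space produces a gauge field and a scalar field.

Neacsu [1] proposed to read the reduced equations as the Einstein-Maxwell equations of a perfect fluid flowing along $\nabla\Phi$. Comparing the two systems term by term, for a Robertson-Walker (RW) like base and a Schwarzschild-like base, she found that terms quadratic in the field strength are multiplied by $\Phi^3/4$. She concluded that a charged perfect fluid is obtained, provided that $\Phi$ depends on time.

Equality of the energy-momentum tensors is only part of the problem, because the effective field must also obey the Maxwell equations. In this work we impose the complete 4D system, with an arbitrary base metric. Theorem 1 shows that the identification of [1] cannot give a charged perfect fluid. Theorem 2 gives the exact correspondence, and Theorem 3 classifies non-rotating solutions. At the end we return to the two models of [1].

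## 2. The geometry

Wesson and Ponce de Leon [2] interpreted the extra terms of the 5D vacuum equations as induced matter. Madsen [3] discussed the description of a scalar field with timelike gradient as a perfect fluid. Kokarev [4] derived the conditions under which a perfect fluid comes from a 5D vacuum, in the case $F=0$. Ma and Wu [5] and Collion and Vaugon [6] obtained charged matter in 4D from 5D spaces that are not empty. We know of no earlier criterion for an empty 5D space with a magnetic field.

Two algebraic ideas used below are known. Misner and Wheeler [7] used duality rotations to recover a Maxwell field from its energy-momentum tensor. Shatskii, Novikov and Kardashev [8] replaced the phantom scalar of a spherical wormhole by dust and a radial magnetic field. The solutions that depend on one harmonic function go back to Neugebauer and Kramer [9], and were studied in 5D by Clément [10] and Matos [11]. Static charged fluids with functionally related potentials were studied by Guilfoyle [12]. The 5D metrics in our examples are therefore not new. Our results are the criterion, the translation and the classification.

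The metric on the principal $U(1)$ bundle is

$$\hat g=\Phi^{-1}g+\Phi^2(dy+A)^2,\qquad F=dA, \tag{1}$$

where $g$ has signature $(-+++)$, and all fields are smooth and independent of $y$. We put $\psi=\ln\Phi$ and $V=\Lambda/\Phi$. The equations $\hat G_{AB}+\Lambda\hat g_{AB}=0$ (our $\Lambda$ has the opposite sign to that of [1]) take the standard form

$$G_{ab}=\tfrac32\left(\psi_a\psi_b-\tfrac12|d\psi|^2g_{ab}\right)-Vg_{ab}+\tfrac14\Phi^3\,T_{ab}[F], \tag{2}$$

$$d(\Phi^3*F)=0,\qquad \Box\psi=\tfrac14\Phi^3F^2-\tfrac23V. \tag{3}$$

Here $F^2=F_{ab}F^{ab}$ and $T_{ab}[F]=2F_{ac}F_b{}^c-\frac12F^2g_{ab}$.

Throughout we assume that $d\Phi\ne0$ and that $F$ is *magnetic*:

$$F\wedge F=0,\qquad F^2>0.$$

The potentials $A_3(r,\theta)\,d\varphi$ of [1] are of this kind. There is then an orthonormal coframe in which

$$F=S^{-1}\omega^2\wedge\omega^3,\qquad *F=\pm S^{-1}\omega^0\wedge\omega^1,\qquad T[F]=S^{-2}(g_\perp-g_\parallel). \tag{4}$$

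The tensors $g_\parallel$ and $g_\perp$ are the metrics of the $(0,1)$ and $(2,3)$ planes, and $S=(2/F^2)^{1/2}$ is the area per unit flux. The correspondence will be governed by the invariant

$$m=S^2|d\psi|^2=\frac{2\,\Phi_{,a}\Phi^{,a}}{\Phi^2F^2}. \tag{5}$$

All statements are local, except where we assume asymptotic flatness.

## 3. The field equations

We say that the *correspondence holds* if the metric $g$ of (1) also solves

$$G_{ab}=8\pi\left[(\rho+p)u_au_b+pg_{ab}\right]+T_{ab}[\mathcal F],\qquad d\mathcal F=0,\qquad \nabla^b\mathcal F_{ab}=4\pi J_a, \tag{6}$$

for some $\rho,p,\mathcal F,J$ and some unit timelike $u$. We denote by $E$ and $B$ the electric and magnetic parts of $\mathcal F$ relative to $u$. The source is a *charged perfect fluid* if the current is convective, $J=qu$. The case $q=0$ is included.

### 3.1. The flow along the gradient of the scalar field

Suppose, as in [1], that $u$ is parallel to $\nabla\Phi$. By (2) and (6), the difference $T[\mathcal F]-\frac14\Phi^3T[F]$ is a combination of $u\otimes u$ and $g$. The two Maxwell tensors therefore have the same trace-free spatial part.

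The spatial part of $T[\mathcal F]$ is $(E^2+B^2)\delta_{ij}-2(E_iE_j+B_iB_j)$. The largest eigenvalue of its trace-free part is $\frac23(E^2+B^2)$. Hence the two energy densities also agree. The difference has zero trace and zero $uu$ component, so it vanishes.

It follows that $\mathcal F$ is a duality rotation of $\frac12\Phi^{3/2}F$:

$$\mathcal F=PF+\tilde Q\,\Phi^3*F,\qquad P^2+\Phi^6\tilde Q^2=\tfrac14\Phi^3. \tag{7}$$

By (3), $d\mathcal F=dP\wedge F+\Phi^3d\tilde Q\wedge*F$. By (4), these two terms lie in complementary subspaces of the 3-forms. Thus $\mathcal F$ is closed exactly when

$$dP\wedge F=0,\qquad d\tilde Q\wedge*F=0. \tag{8}$$

The choice $\tilde Q=0$ would require $d\Phi\wedge F=0$, which is impossible for a timelike gradient.

By (3), the scalar terms on the right of (2) have divergence $\frac38\Phi^3F^2\psi_a$. Also $\nabla^bT_{ab}[\mathcal F]=-8\pi\mathcal F_{ab}J^b$. Contracting the Bianchi identity with $u$, we find

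$$E_aJ^a=-\frac{3}{64\pi}\,\Phi^3F^2\,u(\psi)\neq0. \tag{9}$$

We have proved the following.

**Theorem 1.** *The correspondence holds with $u$ parallel to a timelike $\nabla\Phi$ if and only if (7) and (8) have a solution. The field $\frac12\Phi^{3/2}F$ is never such a solution. The Joule heating (9) is nowhere zero, so neither a convective current nor a purely magnetic effective field is possible.*

### 3.2. The exact translation

We now leave $u$ free, and assume only that the Poynting flux $E\times B$ vanishes. Equivalently, $u$ is an eigenvector of the Ricci tensor. This is automatic when $E=0$, and for a fluid at rest in a static metric.

Put $v=d\psi$, $f=\Phi^3/(4S^2)$, $\varepsilon=E^2+B^2$ and $w=8\pi(\rho+p)$. Let $n$ be a unit vector along the common direction of $E$ and $B$. Equating (2) and (6) gives, for some scalar $c$,

$$L:=\tfrac32\,v\otimes v+2fg_\perp=c\,g+(w+2\varepsilon)\,u\otimes u-2\varepsilon\,n\otimes n. \tag{10}$$

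Thus $LX=cX$ on the spacelike plane $\mathcal W$ orthogonal to $u$ and $n$. This plane contains a nonzero $X$ with $v(X)=0$. Such an $X$ is an eigenvector of $g_\perp$, so $c=0$ or $c=2f$.

If $c=0$, then $L(X,X)=0$ gives $X_\perp=0$ for all $X\in\mathcal W$. This makes $\mathcal W$ the timelike $(0,1)$ plane, a contradiction. Hence $c=2f$, and

$$\tfrac32\,v(X)\,v=2fX_\parallel,\qquad X\in\mathcal W.$$

If $v_\perp\neq0$, this gives $v(X)=0$ and $X_\parallel=0$ on $\mathcal W$. Then $\mathcal W$ is the $(2,3)$ plane and $v$ vanishes on it, again a contradiction. Therefore $v_\perp=0$, that is,

$$F_{ab}\Phi^{,b}=0. \tag{11}$$

Equation (10) now reads $\frac32v\otimes v-2fg_\parallel=(w+2\varepsilon)u\otimes u-2\varepsilon\,n\otimes n$. Evaluation on a timelike vector of the $(0,1)$ plane shows that $w+2\varepsilon>0$. Comparing the ranges of the two sides, we see that $u$ lies in that plane. So does $n$, by choice if $\varepsilon=0$. Consequently

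$$\tfrac32\,v\otimes v=(w+2\varepsilon-2f)\,u\otimes u+2(f-\varepsilon)\,n\otimes n.$$

The left side has rank one, so $v$ is parallel either to $u$ or to $n$. The $22$ components of (2) and (6) then fix the pressure:

$$v\parallel u:\qquad \varepsilon=f,\qquad 8\pi\rho=-\tfrac34|v|^2+V,\qquad 8\pi p=-\tfrac34|v|^2-V, \tag{12}$$

$$v\parallel n:\qquad \varepsilon=f-\tfrac34|v|^2,\qquad 8\pi\rho=\tfrac32|v|^2+V,\qquad 8\pi p=-V. \tag{13}$$

Conversely, (11) together with (12) or (13) makes the right sides of (2) and (6) equal.

We turn to the Maxwell equations. Condition (11) says that $d\Phi\wedge*F=0$, so (3) gives $d*F=0$. Both $F$ and $*F$ are closed and have rank two. Hence there are coordinates $(x^0,x^1,z^1,z^2)$ with

$$F=dz^1\wedge dz^2,\qquad *F=dx^0\wedge dx^1,\qquad \Phi=\Phi(x).$$

We call the surfaces $x=\mathrm{const}$ the *sections* of the flux tubes. Since $E$ and $B$ are along $n$, we have $\mathcal F=PF+Q*F$ with $P^2+Q^2=S^2\varepsilon$. As in (8), $d\mathcal F=0$ means that $P=P(z)$ and $Q=Q(x)$. The current is read from

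$$d*\mathcal F=dP\wedge*F-dQ\wedge F. \tag{14}$$

In case (12), $P^2+Q^2=\Phi^3/4$ depends only on $x$. Then $P$ is constant and $J$ is along $n$. In case (13), $J$ is along $u$ exactly when $dP=0$ and $dQ\wedge d\Phi=0$. This establishes the main result.

**Theorem 2.** *The correspondence with vanishing Poynting flux requires (11), and it is impossible where $\nabla\Phi$ is null. When (11) holds, there are two cases.*

*(a) If $\nabla\Phi$ is timelike, the correspondence always holds. The fluid is given by (12), and the possible effective fields are*

$$\mathcal F=PF+Q*F,\qquad P=\mathrm{const},\qquad P^2+Q^2=\tfrac14\Phi^3.$$

*Where $Q\neq0$ the medium obeys Ohm's law,*

$$J=-\frac{3\Phi^3\,u(\psi)}{8\pi(\Phi^3-4P^2)}\,E. \tag{15}$$

*(b) If $\nabla\Phi$ is spacelike, the correspondence holds if and only if there are functions $P(z)$ and $Q(x)$ such that*

$$P^2+Q^2=\tfrac14(\Phi^3-3m). \tag{16}$$

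*Then $\mathcal F=PF+Q*F$, the velocity is fixed by $F_{ab}u^b=0$ and $u(\Phi)=0$, and*

$$8\pi\rho=\frac32\,\frac{\Phi_{,a}\Phi^{,a}}{\Phi^2}+\frac\Lambda\Phi,\qquad 8\pi p=-\frac\Lambda\Phi. \tag{17}$$

*A charged perfect fluid occurs only in case (b), and exactly when $P$ is constant and $Q=Q(\Phi)$. For this it is necessary that $m$ be a function of $\Phi$ with $3m\le\Phi^3$. The same condition with strict inequality is sufficient.*

The effective magnetic field has strength $|P|/S$, and is nonzero whenever $P\ne0$. For the charged fluid, (14) gives $4\pi|q|=\sqrt m\,|dQ/d\psi|/S^2$.

### 3.3. Non-rotating charged fluids

Consider a charged perfect fluid from Theorem 2, so that $m=m(\psi)>0$. Suppose that it is irrotational, $u_adx^a=-N\,dt$. Since $u$ lies in the $(0,1)$ plane, $t=t(x)$, and we may use $(t,\psi)$ in place of $x$. The form $*F=\pm Nm^{-1/2}dt\wedge d\psi$ is closed, so $N=N(t,\psi)$. Thus

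$$g=-N^2dt^2+\frac{S^2}{m}\,d\psi^2+S\,\gamma, \tag{18}$$

where $\gamma$ is a metric on the sections with area form $F$. So far $S$ and $\gamma$ may depend on all four coordinates. The scalar equation (3) becomes

$$\frac{N_{,\psi}}{N}=\alpha-\beta S^2,\qquad \alpha=\frac{\Phi^3-m_{,\psi}}{2m},\qquad \beta=\frac{2V}{3m}. \tag{19}$$

Define

$$h=u(\ln S),\qquad \Theta=\tfrac12\gamma^{-1}u(\gamma),\qquad K=\tfrac12\gamma^{-1}\partial_\psi\gamma.$$

The tensors $\Theta$ and $K$ are trace-free. The expansion tensor of the fluid is $h$ along $n$, and $\frac12h+\Theta$ on the sections. Since $u$ is a Ricci eigenvector, the momentum constraints have no source. They read

$$\partial_\psi h=\tfrac12h\,\partial_\psi\ln S-\operatorname{tr}(\Theta K), \tag{20}$$

$$\operatorname{div}_\gamma(S^2\Theta)=S^2\left(\tfrac32\,d_zh+\tfrac12h\,d_z\ln S\right), \tag{21}$$

where $d_z$ is the differential along a section.

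#### 3.3.1. $\Lambda\neq0$

Here $\beta\neq0$, so (19) forces $S=S(t,\psi)$. We assume that the sections have nonzero Gauss curvature.

Let $l$ be either null normal of the sections, with components depending only on $x$. It generates twist-free null geodesics with expansion $l(\ln S)$ and shear $\Theta_l=\frac12\gamma^{-1}l(\gamma)$. By (2), $R_{ab}l^al^b=\frac32l(\psi)^2$. Every term of the Raychaudhuri equation other than $|\Theta_l|^2$ depends only on $x$. Hence $|\Theta_l|$ is constant on each section.

The mixed components of (2) give $\operatorname{div}_\gamma\Theta_l=0$, so $\Theta_l$ is the real part of a holomorphic quadratic differential. Where it is nonzero, $\Delta_\gamma\ln|\Theta_l|=2\kappa$, with $\kappa$ the Gauss curvature of $\gamma$. Since $\kappa\neq0$, both shears vanish and $\gamma=\gamma(z)$. The Ricci components tangent to the sections express $\kappa(z)$ as a function of $x$, so $\kappa$ is constant.

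It remains to prove that the solution is static. Put $X=S^{-1/2}$. Equation (20) gives $X_{,t}=C(t)N$. Suppose that $C\neq0$ on an interval. Then (19) gives $X_{,t\psi}=(\alpha-\beta X^{-4})X_{,t}$, and therefore

$$X_{,\psi}=\alpha X+\delta(\psi)+\tfrac13\beta X^{-3}. \tag{22}$$

With $R=1/X$, the Misner-Sharp mass [13] is $\mathcal M=\frac12R(\kappa-|dR|^2)$. It obeys $\mathcal M_{,t}=-\frac12R^2G(n,n)R_{,t}$. In our case $G(n,n)=-V-\varepsilon_0X^4$, where $\varepsilon_0=P^2+Q^2$ is a function of $\psi$. Integration yields

$$\mathcal M=\tfrac16VX^{-3}-\tfrac12\varepsilon_0X+\mathcal M_0(\psi).$$

Using $|dR|^2=mX_{,\psi}^2-C^2X^{-4}$ and (22), we obtain $C^2=Z(X,\psi)$, where

$$Z=m\left(\alpha X^3+\delta X^2+\frac{\beta}{3X}\right)^2+\tfrac13VX^2-\kappa X^4+2\mathcal M_0X^5-\varepsilon_0X^6. \tag{23}$$

Now $C$ is independent of $\psi$, and $(X,\psi)$ are independent variables because $X_{,t}\ne0$. Hence

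$$\partial_\psi Z+\left(\alpha X+\delta+\tfrac13\beta X^{-3}\right)\partial_XZ=0$$

identically in $X$. The left side is a Laurent polynomial whose $X^{-6}$ coefficient is $-2m\beta^3/27\neq0$. This contradiction proves that $S=S(\psi)$. By (19), a change of $t$ then gives $N=N(\psi)$.

#### 3.3.2. $\Lambda=0$

By (19) we may take $N=N(\psi)$. The solution is static if $h=0$ and $\Theta=0$. This is immediate for a shear-free flow, for which $h=\frac12h$ and $\Theta=0$.

The same conclusion follows from asymptotic flatness, which we use in the following form:

- Each slice $t=\mathrm{const}$ is $(0,s_1)\times\mathbb S^2$. The spheres are the sections, identified along the field lines.
- The label $s=s(\psi)$ is an inverse radius: $s^2S$ and $\gamma$ extend smoothly to $s=0$, with $s^2S>0$.
- The expansion of the fluid is bounded as $s\to0$.

On a sphere, the divergence of trace-free symmetric tensors is elliptic. It is also injective, because there are no nonzero holomorphic quadratic differentials. Thus $\|\Psi\|_{L^2}\le c_1\|\operatorname{div}_\gamma\Psi\|_{H^{-1}}$, uniformly for $s$ in any interval $[0,s_2]$ with $s_2<s_1$. We apply this to $\Psi=s^4S^2\Theta$. Equation (21) gives

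$$\|\Theta\|_{L^2}\le c_2\|h\|_{L^2}. \tag{24}$$

For $\eta=S^{-1/2}h$, equation (20) becomes $\partial_s\eta=-\frac12S^{-1/2}\operatorname{tr}(\Theta\gamma^{-1}\partial_s\gamma)$. By (24),

$$\|\partial_s\eta\|_{L^2}\le c_3\|\eta\|_{L^2}.$$

Since $\eta\to0$ as $s\to0$, Gronwall's inequality gives $h=0$. Then (24) gives $\Theta=0$.

We now integrate the static equations. Write

$$g=-e^{2U}dt^2+e^{-2U}\bar g,\qquad N=e^U,\qquad d\sigma=\frac{d\psi}{N\sqrt m}. \tag{25}$$

From (18), $F=\bar*\,d\sigma$ for a suitable orientation, so $\sigma$ is harmonic for $\bar g$. With primes for $d/d\sigma$ and $k=\frac14e^{2U+3\psi}$, equations (2) and (3) are equivalent to

$$U''=k,\qquad \psi''=2k,\qquad \bar R_{ij}=\left(2U'^2+\tfrac32\psi'^2-2k\right)\sigma_{,i}\sigma_{,j}.$$

Thus $\psi-2U=4\chi$ with $\chi=b\sigma+b_0$. The function $H=e^{-U-3\psi/2}$ satisfies $H'^2-HH''=1$. Therefore, for a constant $\mu$,

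$$\Phi=H^{-1/2}e^{\chi},\qquad e^{2U}=H^{-1/2}e^{-3\chi},\qquad H''=\mu H,\qquad H'^2=1+\mu H^2, \tag{26}$$

$$\bar R_{ij}=\left(\tfrac12\mu+6b^2\right)\sigma_{,i}\sigma_{,j},\qquad \bar\Delta\sigma=0. \tag{27}$$

When the constant in (27) is positive, these are the static 4D vacuum equations with a rescaled potential. When it is zero, $\bar g$ is flat and $\sigma$ is an arbitrary harmonic function.

Conversely, (25)-(27) with $F=\bar*\,d\sigma$ solve (2) and (3). They give $m=\psi'^2/N^2=\frac14\Phi^3(H'-2bH)^2$, which is a function of $\Phi$. The translation (16) becomes

$$P^2+Q^2=\frac{\Phi^3}{4}\left[1-\frac34(H'-2bH)^2\right]. \tag{28}$$

The two cases together give the classification.

**Theorem 3.** *Suppose that the correspondence holds with an irrotational charged perfect fluid and vanishing Poynting flux.*

*(a) If $\Lambda\neq0$ and the sections have nonzero curvature, the solution is static and has spherical or hyperbolic symmetry.*

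*(b) If $\Lambda=0$ and the solution is asymptotically flat or shear-free, it is static and is given by (25)-(27).*

*Conversely, every solution (25)-(27) is an Einstein-Maxwell space-time with charged dust of positive density, and with a nonzero magnetic field, near each point where $0<|H'-2bH|<2/\sqrt3$.*

The additional hypothesis in (b) cannot be dropped. Consider the homogeneous metric, of the kind studied in [14],

$$\hat g=-dt^2+\frac32t^2\,\frac{d\sigma^2+(dz^1)^2}{\sigma^2}+\sigma\,(dz^2)^2+\frac1\sigma\,(dy+z^1dz^2)^2.$$

It is a bundle of tori of constant area. Their modulus $z^1+i\sigma$ is a harmonic map to the hyperbolic plane, and the 3D base has Ricci tensor $[d\sigma^2+(dz^1)^2]/(2\sigma^2)$. These are the vacuum equations for such a bundle. Here $\Phi=\sigma^{-1/2}$ and $m=\Phi^3/4$. Theorem 2 gives irrotational charged dust whose density decreases as $t^{-2}$.

### 3.4. 5D-4D RW-like space-time

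Let $\Lambda>0$ and $a=\exp(\pm t\sqrt{\Lambda/6})$. Let $H>0$ be harmonic in flat 3-space, with $dA=*_3dH$. The warped product over the Gibbons-Hawking metric [15],

$$\hat g=-dt^2+a^2\left[H\,d\mathbf x^2+H^{-1}(dy+A)^2\right], \tag{29}$$

is an Einstein space (see also [16]). It has

$$\Phi=aH^{-1/2},\qquad g=aH^{-1/2}\left(-dt^2+a^2H\,d\mathbf x^2\right).$$

This metric approaches a flat RW metric as $H\to1$.

Condition (11) holds identically, and $\nabla\Phi$ is timelike where $|\nabla H|^2<4\dot a^2H^3$. In that region Theorem 2(a) gives an exact magnetized, conducting universe. By (15), the conductivity is positive when the circle contracts and negative when it expands.

An axisymmetric potential $A=A_3(r,\theta)\,d\varphi$ is allowed in (29), locally, exactly when

$$r^2\partial_r^2A_3+\partial_\theta^2A_3=\cot\theta\,\partial_\theta A_3.$$

This is equation (21) of [1]. Each of its solutions thus belongs to an exact 5D Einstein space, once the metric and $\Phi$ include the factor $H$.

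### 3.5. 5D-4D Schwarzschild-like space-time

Let $\Lambda=0$, $D=1-r_0/r$, $W=1+\ell/r$ and $\nu^2=\ell(\ell+r_0)$, with $r_0,\ell>0$. The magnetic KK black hole [17] is

$$g=-\frac{D}{\sqrt W}\,dt^2+\sqrt W\left(\frac{dr^2}{D}+r^2d\Omega^2\right),\qquad \Phi=W^{-1/2},\qquad A_3=-\nu\cos\theta.$$

It is the member of (26) with $H=W/\sqrt D$, $\sigma=-(\nu/r_0)\ln D$, $b=r_0/(4\nu)$ and $\mu=4b^2$. We find

$$8\pi\rho=\frac{3\ell^2D}{8r^4W^{5/2}},\qquad p=0,\qquad P^2+Q^2=\frac{\Phi^3}{4}\left[1-\frac{3\ell D}{4(\ell+r_0)}\right]>\frac{\Phi^3}{16}. \tag{30}$$

For any constant $P$ with $0<16P^2\le(1+\ell/r_0)^{-3/2}$, the correspondence holds on the whole exterior. It describes a magnetized black hole surrounded by charged dust, whose density vanishes on the horizon.

Spherical symmetry is not needed. For $\mu=0$ and $\chi=0$ we obtain, for every positive harmonic function $H$,

$$g=-H^{-1/2}dt^2+H^{1/2}d\mathbf x^2,\qquad 8\pi\rho=\frac{3|\nabla H|^2}{8H^{5/2}},\qquad P^2+Q^2=\frac{\Phi^3}{16}. \tag{31}$$

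This family contains the multi-monopoles of Sorkin [18] and of Gross and Perry [19]. It also contains the dipole $H=1+\mu_0\cos\theta/r^2$, $A_3=-\mu_0\sin^2\theta/r$. In all these examples $\Phi$ is independent of time.

## 4. Conclusions

The 5D field equations with a magnetic potential do lead to a charged perfect fluid, under conditions opposite to those proposed in [1]. A flow along a timelike $\nabla\Phi$ always exchanges energy with the electromagnetic field. With no Poynting flux, a charged perfect fluid appears when $\nabla\Phi$ points along the field lines and $m$ is a function of $\Phi$ below $\Phi^3/3$. The factor $\Phi^3/4$ is then replaced by $(\Phi^3-3m)/4$. It multiplies the sum of the electric and magnetic energies, while the magnetic field itself is a constant multiple of the gauge field. For non-rotating fluids, under the hypotheses of Theorem 3, the correspondence forces the solution to be static.

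The classification of Theorem 3 does not cover rotating fluids, or flat sections when $\Lambda\ne0$, although the criterion of Theorem 2 applies to them. We have not treated gauge fields with $F\wedge F\neq0$, nor flows that have a Poynting flux and are not parallel to $\nabla\Phi$.
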